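# Coalescing and annihilating random walks are Pfaffian: a rank-two proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garrod, Poplavskyi, Tribe and Zaboronski proved that coalescing–annihilating random walks on $\mathbb Z$, with inhomogeneous rates and any deterministic initial condition, form a Pfaffian point process at each time. We give a short proof of the full theorem that uses no multi-point duality. One jump in the initial configuration changes the kernel by a matrix of rank at most two. The Pfaffian is affine in such directions, so it commutes with the expectation.

## 1. The theorem

Fix $\theta\in[0,1]$ and uniformly bounded rates $p_x,q_x\ge0$, $x\in\mathbb Z$. Particles jump from $x$ to $x-1$ at rate $q_x$, and from $x-1$ to $x$ at rate $p_x$. When a particle lands on another, the two annihilate with probability $\theta$ and coalesce otherwise. This defines a Markov process $(\eta_t)$ on $\{0,1\}^{\mathbb Z}$, with semigroup $P_tf(\eta)=\mathbb E_\eta f(\eta_t)$ and generator

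$$
\mathcal Lf(\eta)=\sum_{\eta'}r(\eta,\eta')\big(f(\eta')-f(\eta)\big). \tag{1}
$$

Here $r(\eta,\eta')$ is the rate of the transition $\eta\to\eta'$. It vanishes unless $\eta$ and $\eta'$ agree outside two adjacent sites.

For $y\le z$, and with $0^0=1$, put

$$
\eta[y,z)=\sum_{y\le x<z}\eta(x),\qquad
\sigma_{y,z}(\eta)=(-\theta)^{\eta[y,z)},\qquad
K_t^\eta(y,z)=\mathbb E_\eta\,\sigma_{y,z}(\eta_t).
$$

Let $D_1,D_2$ denote the forward difference $f(\cdot+1)-f(\cdot)$ in the first and second variable. Define a matrix kernel by

$$
\mathbf K_t^\eta(y,z)=\frac1{1+\theta}
\begin{pmatrix}K_t^\eta&-D_2K_t^\eta\\-D_1K_t^\eta&D_1D_2K_t^\eta\end{pmatrix}(y,z)
\qquad (y<z),
$$

$$
\mathbf K_t^\eta(y,y)=\frac{1-K_t^\eta(y,y+1)}{1+\theta}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\qquad
\mathbf K_t^\eta(z,y)=-\mathbf K_t^\eta(y,z)^{\mathsf T}.
$$

**Theorem** ([1, Theorem 1]). *For every $\eta\in\{0,1\}^{\mathbb Z}$, every $t\ge0$ and all distinct $x_1,\dots,x_n\in\mathbb Z$,*

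$$
\mathbb E_\eta\big[\eta_t(x_1)\cdots\eta_t(x_n)\big]
=\operatorname{Pf}\big(\mathbf K_t^\eta(x_i,x_j)\big)_{i,j\le n}.
$$

## 2. Earlier proofs and what is new

Tribe and Zaboronski [2] proved the Pfaffian property for purely coalescing and purely annihilating Brownian motions under the maximal entrance law. Garrod, Poplavskyi, Tribe and Zaboronski [1] extended their method to prove the theorem above. That proof has four stages.

1. Prove a Markov duality for the products $\sigma_{y_1,y_2}\cdots\sigma_{y_{2n-1},y_{2n}}$.
2. Derive a hierarchy of heat equations in $2n$ variables, coupled through their boundary values, and prove uniqueness by induction on $n$.
3. Check that an auxiliary Pfaffian satisfies the equations, the boundary conditions and the initial conditions.
4. Recover the particle correlations and their kernel from the auxiliary Pfaffian.

To my knowledge this remains the simplest proof of the full theorem. Povolotsky, Tribe and Zaboronski [3], working on the ring, give a tensor-product form of stage 1 and keep the other stages. Śniady [4, 5] gives a combinatorial proof for pure coalescence, using a checkerboard duality, a cancellative labelling and a sign-reversing involution. His method covers other dynamics as well, but not the mixed models $0<\theta<1$.

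**What is new.** The proof below fixes $x_1,\dots,x_n$ and treats the Pfaffian in the theorem directly, as a function of the initial configuration. It needs no multi-point duality, hierarchy, boundary conditions, auxiliary Pfaffian or reconstruction step. They are replaced by one observation, Lemma 3: the effect of a jump on the kernel factors through an antisymmetric $3\times3$ matrix. The proof also shows that a closed equation for the two-point function alone forces the Pfaffian structure (Section 4).

**What is borrowed.** The generator identity (3) is the one-interval case of the duality in [1], and the column operation in Lemma 1 is of a kind used there. Both are proved here. Solving the two-point equation by antisymmetric extension is the method of images, as in Glauber [6]. The idea of checking a backward Kolmogorov equation through low-rank increments of a kernel comes from growth models. See Nica, Quastel and Remenik [7] and Matetski, Quastel and Remenik [8] for determinants, and Chen and Zhang [9] for Pfaffians.

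**Standard facts used.** The Pfaffian is a polynomial with $\operatorname{Pf}^2=\det$. It satisfies $\operatorname{Pf}(EAE^{\mathsf T})=\det E\,\operatorname{Pf}A$, and it can be expanded along a column.

We also use the standard construction of particle systems with bounded finite-range rates [10, Theorem I.3.9]. Let $\mathcal D$ be the set of continuous functions $f$ with $\sum_x\sup_\eta|f(\eta^x)-f(\eta)|<\infty$, where $\eta^x$ is $\eta$ flipped at $x$. This is an algebra containing all functions of finitely many sites, and (1) converges absolutely on it. The construction theorem says that $P_t$ is the strongly continuous semigroup generated by the closure of $(\mathcal L,\mathcal D)$, and that $P_t\mathcal D\subset\mathcal D$.

## 3. The proof

Both sides of the theorem are symmetric in the $x_i$. So fix $x_1<\dots<x_n$ and consider the antisymmetric $2n\times2n$ matrix

$$
M_t(\eta)=\big(\mathbf K_t^\eta(x_i,x_j)\big)_{i,j\le n}.
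$$

By definition, $M_t=P_tM_0$ entrywise. We check the theorem at time zero and then show that $\operatorname{Pf}(P_tM_0)=P_t(\operatorname{Pf}M_0)$.

**Lemma 1 (time zero).** $\operatorname{Pf}M_0(\eta)=\eta(x_1)\cdots\eta(x_n)$.

*Proof.* Put $c=(1+\theta)\eta(x_n)$. For every $y\le x_n$,

$$
\sigma_{y,x_n}-\sigma_{y,x_n+1}=c\,\sigma_{y,x_n}.
$$

Taking $y=x_n$ shows that the $(2n-1,2n)$ entry of $M_0$ is $\eta(x_n)$. Taking $y=x_i$ and $y=x_i+1$ for $i<n$ shows that, in the first $2n-2$ rows, column $2n$ is $c$ times column $2n-1$.

Subtract $c$ times column $2n-1$ from column $2n$, and do the same with the rows. The Pfaffian is unchanged, and the last column now vanishes except for $\eta(x_n)$ in row $2n-1$. Expand along this column and repeat with $x_1,\dots,x_{n-1}$. ∎

Let $S_t^\eta$ be the antisymmetric $\mathbb Z\times\mathbb Z$ matrix with

$$
S_t^\eta(y,z)=K_t^\eta(y,z)-1\qquad(y\le z).
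$$

This is consistent on the diagonal because $K_t^\eta(y,y)=1$. Let

$$
Lf(x)=q_x\big(f(x+1)-f(x)\big)+p_x\big(f(x-1)-f(x)\big).
$$

The matrix $e^{tL}$ is stochastic, so all matrix products below converge absolutely.

**Lemma 2 (the two-point function).** *For all $\eta$ and $t\ge0$,*

$$
S_t^\eta=e^{tL}\,S_0^\eta\,(e^{tL})^{\mathsf T}. \tag{2}
$$

*Proof.* Let $y<z$. A reaction does not change the mean of $\sigma_{y,z}$, because

$$
\theta\cdot1+(1-\theta)\cdot(-\theta)=(-\theta)^2.
$$

So in computing $\mathcal L\sigma_{y,z}$ we may omit the reaction and let the two particles share a site.

Moving the contents of one of the sites $x-1,x$ to the other affects $\eta[y,z)$ only if $x=y$ or $x=z$. A move to the left turns it into $\eta[y+1,z)$ or $\eta[y,z+1)$, respectively. A move to the right turns it into $\eta[y-1,z)$ or $\eta[y,z-1)$. Writing $L_1,L_2$ for $L$ acting on $y$ and on $z$, we get

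$$
\mathcal L\sigma_{y,z}=(L_1+L_2)\,\sigma_{y,z}. \tag{3}
$$

Only $\sigma_{y',z'}$ with $y'\le z'$ occur on the right, and all three operators kill constants. Hence $\mathcal LS_0=(L_1+L_2)S_0$ above the diagonal. Both sides are antisymmetric, so this holds everywhere. Applying $P_s$ and integrating gives

$$
S_t^\eta=S_0^\eta+\int_0^t(L_1+L_2)S_s^\eta\,ds .
$$

The entries of $S_s^\eta$ are bounded by $2$, and $L_1,L_2$ are commuting bounded operators on $\ell^\infty(\mathbb Z^2)$. Iterating gives $S_t^\eta=e^{tL_1}e^{tL_2}S_0^\eta$, which is (2). ∎

**Lemma 3 (a jump has rank two).** *If $\eta$ and $\eta'$ agree outside $\{x-1,x\}$, then $M_t(\eta')-M_t(\eta)$ has rank at most $2$.*

*Proof.* Put $\Delta_t=S_t^{\eta'}-S_t^\eta$ and $I=\{x-1,x,x+1\}$. For $y\in\mathbb Z$, let $\bar y$ be the point of $I$ nearest to $y$, and let

$$
w_y=\sigma_{\min(y,\bar y),\,\max(y,\bar y)} .
$$

This does not involve the sites $x-1$ and $x$, so it is the same for $\eta$ and $\eta'$. We claim that

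$$
\Delta_0(y,z)=w_y\,\Delta_0(\bar y,\bar z)\,w_z. \tag{4}
$$

By antisymmetry we may assume $y<z$. If $\bar y=\bar z$, then $[y,z)$ contains neither $x-1$ nor $x$, and both sides vanish. Otherwise $y\le\bar y<\bar z\le z$, so $\sigma_{y,z}=w_y\,\sigma_{\bar y,\bar z}\,w_z$ for both configurations. Subtracting gives (4).

In matrix form, (4) says $\Delta_0=WBW^{\mathsf T}$. Here $B$ is the restriction of $\Delta_0$ to $I\times I$, and $W(y,u)=w_y\mathbf 1\{\bar y=u\}$ is a bounded $\mathbb Z\times I$ matrix.

Let $V$ be the $2n\times\mathbb Z$ matrix whose rows $2i-1$ and $2i$ are $\delta_{x_i}$ and $\delta_{x_i}-\delta_{x_i+1}$. Then

$$
(1+\theta)\big(M_t(\eta')-M_t(\eta)\big)=V\Delta_tV^{\mathsf T}.
$$

Indeed, both sides are antisymmetric, and their entries above the diagonal agree by the definition of $\mathbf K$. By (2), the right side equals $UBU^{\mathsf T}$ with $U=Ve^{tL}W$. Finally, $B$ is an antisymmetric $3\times3$ matrix, so its rank is at most $2$. ∎

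**Proof of the theorem.** Let $A$ and $H$ be antisymmetric $2n\times2n$ matrices with $\operatorname{rank}H\le2$. Any three columns of $H$ are dependent, so $\det(A+\lambda H)$ has degree at most $2$ in $\lambda$. It is the square of the polynomial $\operatorname{Pf}(A+\lambda H)$, which therefore has degree at most $1$. Thus

$$
\operatorname{Pf}(A+H)-\operatorname{Pf}A=\operatorname{Pf}'(A)[H], \tag{5}
$$

where the linear map $\operatorname{Pf}'(A)$ is the derivative of the Pfaffian at $A$.

Put $F_t=\operatorname{Pf}M_t$. The entries of $M_t=P_tM_0$ lie in $\mathcal D$ and satisfy $\partial_tM_t=\mathcal LM_t$ in the supremum norm. As a polynomial in these entries, $F_t$ also lies in $\mathcal D$ and is differentiable in that norm. Using the chain rule and (1), and then Lemma 3 and (5), we obtain

$$
\begin{aligned}
\partial_tF_t(\eta)
&=\sum_{\eta'}r(\eta,\eta')\,\operatorname{Pf}'\big(M_t(\eta)\big)\big[M_t(\eta')-M_t(\eta)\big]\\
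&=\sum_{\eta'}r(\eta,\eta')\,\big(F_t(\eta')-F_t(\eta)\big)
=\mathcal LF_t(\eta).
\end{aligned}
$$

Since $F_s$ lies in the domain of the generator, the product rule gives

$$
\frac{d}{ds}P_{t-s}F_s=P_{t-s}\big(\partial_sF_s-\mathcal LF_s\big)=0\qquad(0<s<t).
$$

Hence $F_t=P_tF_0$. By Lemma 1, this reads

$$
\operatorname{Pf}M_t(\eta)=\mathbb E_\eta\big[\eta_t(x_1)\cdots\eta_t(x_n)\big]. \qquad ∎
$$

## 4. A by-product: the two-point equation suffices

The specific rates entered only through Lemma 2. The argument therefore gives a general criterion, which is not needed for the theorem.

**Proposition.** *Consider a particle system on $\{0,1\}^{\mathbb Z}$ with bounded finite-range rates, in which each transition is confined to two adjacent sites. Fix $\theta\in[0,1]$ and define $K$, $\mathbf K$ and $S$ as above. Suppose that*

$$
\mathcal LS_0=GS_0+S_0G^{\mathsf T}+R,
$$

*where $G$ and $R$ have bounded entries and do not depend on the configuration, and $G$ has finitely many nonzero diagonals. Then the conclusion of the theorem holds for this system.*

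*Proof.* The term $R$ cancels from the integral equation for $\Delta_t=S_t^{\eta'}-S_t^\eta$. Iterating as in Lemma 2 gives $\Delta_t=e^{tG}\Delta_0(e^{tG})^{\mathsf T}$, and the rows of $e^{tG}$ are absolutely summable. So Lemma 3 holds with $U=Ve^{tG}W$. Lemma 1 and the final argument are unchanged. ∎

For example, take $\theta=1$ and let pairs of particles immigrate onto $\{x-1,x\}$ at bounded rates $m_x$, flipping both sites. This adds $-2(m_y+m_z)\sigma_{y,z}$ to the right side of (3). The proposition applies with

$$
G=L-2\operatorname{diag}(m),\qquad R(y,z)=-2(m_y+m_z)\operatorname{sgn}(z-y).
$$

We recover the Pfaffian property of annihilating walks with pair immigration, due to Garrod, Tribe and Zaboronski [11].
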